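# Profile-Independent Determination of the Sign of δm² at a Neutrino Factory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact conditions under which a comparison of $\nu_e\to\nu_\mu$ with $\bar\nu_e\to\bar\nu_\mu$ gives the sign of the leading mass-squared difference $\delta m^2$ when the density profile is unknown. Let $\Phi$ be the matter potential integrated along the path. For the leading oscillation, the difference of the two probabilities has the sign of $\delta m^2$ for every profile if $0<\Phi<\pi$, the energy is above that of the first vacuum node, and $\theta_{13}<\pi/8$. None of these limits can be improved. For longer baselines we obtain a sum rule: the logarithmic $\nu_e$ survival asymmetry, integrated over $\ln E$, equals $\pm2\pi\Phi\sin^2\theta_{13}$. We then include the solar scale with rigorous error bounds. From 2600 to 4000 km, at all energies above the first oscillation maximum, the sign test holds for every CP phase, throughout the present $3\sigma$ parameter ranges, and for a wide class of profiles of arbitrary shape.

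## I. INTRODUCTION

A global analysis [1] that includes the recent JUNO data [2] favors the normal neutrino mass ordering at $3.9\sigma$. It gives
$$\sin^2\theta_{13}\simeq0.022,\qquad |\delta m^2|\simeq2.5\times10^{-3}\ {\rm eV}^2,\qquad \delta m^2_{21}\simeq7.5\times10^{-5}\ {\rm eV}^2 .$$
The preference comes from combining experiments, and it falls to $1.0\sigma$ without the JUNO and atmospheric data. A test that uses one experiment and few assumptions therefore remains valuable.

Barger, Geer, Raja and Whisnant [3] showed that a neutrino factory provides such a test through the wrong-sign muon rates from stored $\mu^+$ and $\mu^-$. Their analytic argument is that, at constant density, matter enhances the neutrino oscillation amplitude only for $\delta m^2>0$. Matter also changes the oscillation phase, so this does not by itself order the two probabilities. They established the ordering numerically, for one Earth model and with CP conserved.

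Later work included the CP phase [4] and found the "magic" [5] and "bimagic" [6] baselines, where its effect is suppressed in a constant-density expansion. Density uncertainties have been studied for particular families of profiles [7]. For a general profile there are expansions in $\theta_{13}$, in the solar scale, or in the potential [8,9]. The exact results for general profiles that we know of are symmetry relations [8,10] and the minimum width condition [11], and these do not fix the sign of the asymmetry.

Here we prove statements about that sign for profiles of arbitrary shape. We obtain:

(i) sharp limits on column density, energy and mixing angle within which the sign test is valid for the leading oscillation;

(ii) an exact sum rule that extends the determination to much longer baselines;

(iii) a three-flavor lower bound on the asymmetry that holds for every CP phase.

To our knowledge all three results are new. They concern the validity of the test, and we make no new estimate of its statistical sensitivity.

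## II. THREE-NEUTRINO PROPAGATION

The matter potential [12] and its integral are
$$V(x)=\sqrt2G_FN_e(x)\simeq3.85\times10^{-4}\ {\rm km}^{-1}\,\frac{Y_e\rho}{\rm g/cm^3},\qquad \phi(x)=\int_0^xV\,dy,\qquad \Phi=\phi(L). \tag{1}$$
A *profile* is any piecewise continuous $V\ge0$ on $[0,L]$. We use the standard mixing angles and CP phase $\delta$, with $s_{jk}=\sin\theta_{jk}$ and $c_{jk}=\cos\theta_{jk}$, and abbreviate
$$s=s_{13},\qquad c=c_{13},\qquad S=\sin2\theta_{13},\qquad C=\cos2\theta_{13}.$$
Following Minakata and Parke [13], we absorb part of the solar splitting into the leading scale:
$$\delta m^2=\delta m^2_{31}-s_{12}^2\,\delta m^2_{21},\qquad \sigma={\rm sign}\,\delta m^2,\qquad k=\frac{|\delta m^2|}{2E},\qquad K=kL. \tag{2}$$
The first vacuum maximum is at $K=\pi$ and the first node is at $K=2\pi$.

The 2–3 rotation and the phase $\delta$ commute with the potential and can be factored out [8,10]. After a multiple of the identity is dropped, the mass-squared matrix in the rotated basis $(e,2,3)$ is $\delta m^2h$, where
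$$h=\begin{pmatrix}0&\epsilon c&sc\\ \epsilon c&\beta&-\epsilon s\\ sc&-\epsilon s&C\end{pmatrix},\qquad \epsilon=\alpha s_{12}c_{12},\quad \beta=\alpha\cos2\theta_{12}-s^2,\quad \alpha=\frac{\delta m^2_{21}}{\delta m^2}. \tag{3}$$
The sign of $\epsilon$ can be absorbed by $\delta\to\delta+\pi$, so we take $\epsilon\ge0$.

Let $\Pi_e$ project on $\nu_e$, and define $\psi^\pm$ by
$$i\,\frac{d\psi^\pm}{dx}=(\pm kh+V\Pi_e)\psi^\pm,\qquad \psi^\pm(0)=(1,0,0). \tag{4}$$
The neutrino state is $\psi^\sigma$. Antineutrinos have $V\to-V$ and $\delta\to-\delta$, so the complex conjugate of their state is $\psi^{-\sigma}$. Hence
$$\mathcal A\equiv\sigma\left[P(\nu_e\to\nu_\mu)-P(\bar\nu_e\to\bar\nu_\mu)\right]=|T^+|^2-|T^-|^2,\qquad T^\pm=c_{23}\psi_2^\pm(L)+s_{23}e^{i\delta}\psi^\pm_3(L). \tag{5}$$
The sign test is correct exactly when $\mathcal A>0$.

The leading oscillation approximation of Ref. [3] is $\delta m^2_{21}=0$, for which the state 2 decouples. We denote the solutions of Eq. (4) with $\epsilon=0$ by $\chi^\pm$ and put $P_\pm=|\chi_3^\pm(L)|^2$. In this approximation $\mathcal A=s_{23}^2(P_+-P_-)$.

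## III. LEADING OSCILLATION ASYMMETRY

**Result 1.** *For every profile,*
$$0<\theta_{13}<\frac\pi8,\quad 0<K<2\pi,\quad 0<\Phi<\pi\quad\Longrightarrow\quad P_+>P_- . \tag{6}$$
*If in addition $SK\le\pi$, and each half of the baseline contributes less than $\pi/2$ to $\Phi$, then*
$$P_+-P_-\ \ge\ S^2C\cos^2(SK/2)\,K^2J, \tag{7}$$
*where*
$$J=\frac1{L^2}\int_0^Ldx\int_0^xdy\,\sin k(x-y)\,\sin[\phi(x)-\phi(y)]. \tag{8}$$

The proof writes $P_+-P_-$ as a positive superposition of oriented volumes. It is similar in spirit to Schur's comparison of the chords of convex curves [14], but does not use that theorem.

### A. Geometric form

We use the usual Bloch-vector description, in the frame that rotates with the vacuum precession. In this frame the $\nu_e$ direction moves on a circle,
$$q(x)=(S\cos kx,\ S\sin kx,\ C).$$
By complex conjugation, reversing $k$ is equivalent to reversing $V$. The two states are therefore unit vectors $p_\pm$ with
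$$p_\pm'=\pm V\,q\times p_\pm,\qquad p_\pm(0)=q(0),\qquad 1-2P_\pm=q(L)\cdot p_\pm(L). \tag{9}$$

Write $[a,b,d]=a\cdot(b\times d)$. Under the conditions of Eq. (6) the circle has two positivity properties. First,
$$q(x)\cdot q(y)\ge\cos4\theta_{13}>0. \tag{10}$$
Second, for $0\le x_1<x_2<x_3\le L$,
$$[q(x_1),q(x_2),q(x_3)]=4S^2C\sin\frac{k(x_2-x_1)}2\sin\frac{k(x_3-x_2)}2\sin\frac{k(x_3-x_1)}2>0. \tag{11}$$

Set $p_\pm=M\pm D$, so that
$$M'=Vq\times D,\qquad D(x)=\int_0^xV\,q\times M\,dy. \tag{12}$$
Let $\tilde p_\pm=\tilde M\pm\tilde D$ solve the same differential equations with $\tilde p_\pm(L)=q(L)$. Then $\tilde D(x)=-\int_x^LV\,q\times\tilde M\,dy$.

The product $p_\pm\cdot\tilde p_\pm$ is independent of $x$ and equals $1-2P_\pm$. Thus $P_+-P_-=-D\cdot\tilde M-M\cdot\tilde D$ at any point $x_0$, which gives the exact identity
$$P_+-P_-=\int_0^{x_0}V(y)\,[M(y),q(y),\tilde M(x_0)]\,dy+\int_{x_0}^LV(y)\,[M(x_0),q(y),\tilde M(y)]\,dy. \tag{13}$$
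Since $\Phi<\pi$, we can choose $x_0$ so that both $\phi(x_0)$ and $\Phi-\phi(x_0)$ are less than $\pi/2$.

### B. Positivity

We show that, for $x\le x_0$, $M(x)$ is a nonnegative combination of the vectors $q(y)$ with $y\le x$. Eliminating $D$ from Eq. (12) gives
$$M'(x)=V(x)\int_0^xV(y)\Big\{\big(q(x)\cdot M(y)\big)\,q(y)-\big(q(x)\cdot q(y)\big)\,M(y)\Big\}\,dy. \tag{14}$$
Define the scalar Green function of the second term by the Volterra equation
$$\partial_xG(x,y)=-V(x)\int_y^xV(x')\,\big(q(x)\cdot q(x')\big)\,G(x',y)\,dx',\qquad G(y,y)=1. \tag{15}$$
Treating the first term as a source, we obtain
$$M(x)=G(x,0)\,q(0)+\int_0^xg(x,y)V(y)\,q(y)\,dy, \tag{16}$$
$$g(x,y)=\int_y^xV(x')\,G(x,x')\,\big(q(x')\cdot M(y)\big)\,dx'. \tag{17}$$

To bound $G$, fix $y$ and let $I(x)=\int_y^xV(x')G(x',y)\,dx'$. As long as $G>0$, Eq. (15) gives $G'\ge-VI$. Therefore
$$(I/G)'\le V\left[1+(I/G)^2\right],\qquad\text{so}\qquad I/G\le\tan[\phi(x)-\phi(y)].$$
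Integrating $(\ln G)'\ge-VI/G$ yields
$$G(x,y)\ge\cos[\phi(x)-\phi(y)]. \tag{18}$$
The right side is positive for $y\le x\le x_0$. Hence $G$ cannot reach zero there, and Eq. (18) holds on the whole range.

Next consider $\min_{x'\in[0,L]}q(x')\cdot M(x)$, which is positive at $x=0$ by Eq. (10). Suppose that it first vanishes at $x_1\le x_0$. Then $g(x_1,y)\ge0$ for all $y\le x_1$. Equations (10) and (16) now give
$$q(x')\cdot M(x_1)\ge G(x_1,0)\cos4\theta_{13}>0$$
for all $x'$, a contradiction. Thus $g\ge0$, and all coefficients in Eq. (16) are nonnegative.

The same argument, started at the detector, shows that for $x\ge x_0$ the vector $\tilde M(x)$ is a nonnegative combination of the $q(y)$ with $y\ge x$. When both expansions are inserted in Eq. (13), every triple product has its arguments in increasing order. By Eq. (11) no term is negative. Keeping only the endpoint terms, we find
$$P_+-P_-\ge\cos\phi(x_0)\,\cos[\Phi-\phi(x_0)]\int_0^LV(y)\,[q(0),q(y),q(L)]\,dy>0.$$
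This proves Eq. (6).

### C. Size of the asymmetry

For Eq. (7) take $x_0=L/2$. Rotation about $q$ does not change the angle between $p_\pm$ and $q$, and $q$ moves with speed $Sk$. For $y\le x'\le L/2$, the angle between $p_\pm(y)$ and $q(x')$ is therefore at most $Skx'\le SK/2$. Hence $q(x')\cdot M(y)\ge\kappa\equiv\cos(SK/2)$, and Eqs. (17) and (18) give
$$G(x,0)\ge\kappa\cos\phi(x),\qquad g(x,y)\ge\kappa\sin[\phi(x)-\phi(y)]. \tag{19}$$
The corresponding bounds hold for $\tilde M$. It follows that
$$P_+-P_-\ge\kappa^2S^2C\,I_0.$$
Here $S^2CI_0$ is Eq. (13) evaluated with the coefficients $\cos\phi(x)$ and $\sin[\phi(x)-\phi(y)]$ and their counterparts for $\tilde M$. By Eq. (11), $I_0$ does not depend on $\theta_{13}$.

We can therefore evaluate $I_0$ in the limit $\theta_{13}\to0$. There $q\cdot q$ and $q\cdot M$ tend uniformly to 1. By Eqs. (15) and (17), $G(x,0)$ and $g(x,y)$ tend to exactly these cosine and sine coefficients. Thus $I_0=\lim(P_+-P_-)/S^2$. In the same limit, Eq. (4) gives
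$$\frac{P_\pm}{S^2}\to\frac{k^2}4\left|\int_0^Le^{i[kx\mp\phi(x)]}dx\right|^2 .$$
The difference of these two limits is $K^2J$, which proves Eq. (7). The bound becomes an equality at leading order in $\theta_{13}$.

### D. Sharpness

Consider thin layers, which are limits of admissible profiles. A layer at $x_j$ with $\int V\,dx=a$ rotates $p_\pm$ by $\pm a$ about $q_j=q(x_j)$. A layer at the source has no effect, so it can hold any unused part of $\Phi$. For one interior layer, Eq. (9) gives
$$P_+-P_-=\sin a\ [q(0),q_1,q(L)]. \tag{20}$$
For two equal layers at $x_1<x_2$, with $K=2\pi$, it gives
$$P_+-P_-=\sin a\,(1-\cos a)\,[q(0),q_1,q_2]\ q(0)\cdot(q_1+q_2). \tag{21}$$
These formulas give a counterexample beyond each limit in Eq. (6).

(i) If $\Phi>\pi$ and $K<2\pi$, Eq. (20) is negative for $a$ slightly above $\pi$.

(ii) If $K>2\pi$ is not a multiple of $2\pi$, the triple product in Eq. (20) changes sign at $kx_1=2\pi$. Both signs of the asymmetry then occur for every $\Phi>0$.

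(iii) If $\pi/8<\theta_{13}<\pi/4$, take $a$ small and $kx_1,kx_2$ near $\pi$. Then $q(0)\cdot q_j$ is near $\cos4\theta_{13}<0$, and Eq. (21) is negative. By continuity the asymmetry stays negative for $K$ slightly below $2\pi$.

None of the three limits can therefore be relaxed without restricting the profile.

## IV. ENERGY-INTEGRATED ASYMMETRY

For $\Phi>\pi$ the asymmetry at a given energy can have either sign. A suitable energy integral is nevertheless fixed by $\Phi$ and $\theta_{13}$ alone.

**Result 2.** *In the leading oscillation approximation, for every profile with $\Phi\sin2\theta_{13}<\pi-4\theta_{13}$,*
$$\int_0^\infty\frac{dE}E\,\ln\frac{P(\bar\nu_e\to\bar\nu_e)}{P(\nu_e\to\nu_e)}=2\pi\,\sigma\,\Phi\sin^2\theta_{13}. \tag{22}$$

The lower limit is taken as $E_{\min}\to0$. In this approximation $P(\nu_e\to\nu_e)=1-P(\nu_e\to\nu_\mu)/s_{23}^2$, and likewise for antineutrinos. For $s^2\le0.024$ the condition holds up to $\Phi=8.2$. The derivation uses the contour method familiar from Bode's integral relations and from trace formulas in inverse scattering [15].

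Up to an overall phase, the two-state Hamiltonian is $\omega|n\rangle\langle n|+V\Pi_e$, with $n=(s,c)$ and $\omega=\pm k$. We continue $\omega$ to ${\rm Im}\,\omega\le0$. Introduce the mass components $\chi_m=c\chi_e-s\chi_3$ and $\chi_n=s\chi_e+c\chi_3$, and their ratio $\zeta=\chi_n/\chi_m$. Then
$$i\zeta'=(\omega-CV)\zeta+scV(1-\zeta^2),\qquad i\chi_m'=V(c^2+sc\,\zeta)\chi_m, \tag{23}$$
with $\zeta(0)=\tan\theta_{13}$ and $\chi_m(0)=c$. The first equation implies
$$|\zeta|'\le({\rm Im}\,\omega)|\zeta|+scV(1+|\zeta|^2). \tag{24}$$
Hence
$$\arctan|\zeta|\le\theta_{13}+sc\,\Phi<\frac\pi2-\theta_{13}.$$
So $\zeta$ stays finite, and $|\zeta|\tan\theta_{13}$ is uniformly less than 1. The function
$$F(\omega)=-isc\int_0^LV\zeta\,dx+\ln\left[1+\zeta(L)\tan\theta_{13}\right] \tag{25}$$
is therefore analytic and bounded in the closed lower half-plane. It has three further properties.

(i) Since $\chi_e(L)=c^2e^{-ic^2\Phi}e^F$, we have $2\,{\rm Re}\,F(\pm k)=\ln(1-P_\pm)-\ln c^4$.

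(ii) At $\omega=0$ the solution is $\zeta\equiv\tan\theta_{13}$, so ${\rm Im}\,F(0)=-s^2\Phi$.

(iii) As ${\rm Im}\,\omega\to-\infty$, Eq. (24) gives $\zeta(x)\to0$ for each $x>0$, so $F\to0$.

Integrate $F/\omega$ around the lower half-disk of radius $\Lambda$, indented below the origin. The large arc contributes nothing as $\Lambda\to\infty$, by (iii) and dominated convergence. The indentation contributes $i\pi F(0)$. Thus
$${\rm PV}\!\int_{-\infty}^\infty F(\omega)\,\frac{d\omega}\omega=-i\pi F(0).$$
The real part of this equation is
$$\int_0^\infty\frac{dk}k\,\ln\frac{1-P_+}{1-P_-}=-2\pi s^2\Phi ,$$
which is Eq. (22).

## V. SUBLEADING OSCILLATION AND CP VIOLATION

We now restore $\delta m^2_{21}$. The ratio of the solar to the leading amplitude is measured by $r=\epsilon\cot\theta_{23}/s$. We assume
$$0.020\le s^2\le0.024,\qquad|\alpha|\le0.032,\qquad|\cos2\theta_{12}|\le0.46,\qquad0.06\le r\le0.118. \tag{26}$$
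These conditions hold for both orderings when each parameter varies independently over its $3\sigma$ range in Table II of Ref. [1]. The best fit has $r\simeq0.095$. They imply $\epsilon\le0.016$ and $|\beta|+s^2\le\lambda\equiv0.063$. We also set $\gamma=0.0041$.

**Result 3.** *Assume Eq. (26) and $0<K\le\pi$, and let each half of the baseline contribute less than $\pi/2$ to $\Phi$. Then, for every $\delta$, the exact three-flavor asymmetry satisfies*
$$\mathcal A\ge4s_{23}^2s^2K^2\left[c^2C\cos^2(SK/2)\,J-r\,\frac{1-\cos CK}{CK}-R\right], \tag{27}$$
$$R=\tfrac12r(1+r)\lambda K+\tfrac14r(2+r)\gamma K^3+\left(1.03+\tfrac r2\right)\epsilon^2K .$$
*Suppose further that either*

*(a) $V(x)L\ge11r$ for all $x$, and $\Phi\le2\pi/3$; or*

*(b) $\pi/2\le V(x)L<\pi$ for all $x$.*

*Then*
$$\mathcal A\ge4s_{23}^2s^2rK^3\left(0.196-0.0372K^2+0.00188K^4\right)>0. \tag{28}$$

### A. Bounds on the amplitudes

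In this subsection primes denote derivatives with respect to $t=kx\le\pi$. Real diagonal terms in Eq. (4) do not change moduli, so none of the following estimates involves $V$. Since $\|\psi^\pm\|=1$ and $c^2+\epsilon^2\le1$,
$$|\psi_2^\pm|\le\epsilon t,\qquad|\psi_3^\pm|\le st,\qquad|\chi_3^\pm|\le st. \tag{29}$$

Write $\psi^\pm=u\pm w$. Then
$$iu'=hw+(V/k)\Pi_eu,\qquad iw'=hu+(V/k)\Pi_ew .$$
The components $w_2$ and $w_3$ obey the bounds in Eq. (29). Using also $C+\epsilon^2\le1$, we obtain
$$|w_e|'\le\epsilon|u_2|+s|u_3|,\qquad|u_2|'\le\epsilon(|w_e|+\lambda t),\qquad|u_3|'\le s(|w_e|+t).$$
All three quantities vanish at $t=0$. Put $b^2=s^2+\epsilon^2\le0.024256$. Comparison with the equation $y''=b^2(y+t)$ gives
$$|w_e|\le\frac{\sinh bt}b-t\le\gamma t^3,\qquad|u_2|\le\epsilon\left(\frac{\lambda t^2}2+\frac{\gamma t^4}4\right). \tag{30}$$

For $u_3$ we need a sharper estimate. Equation (4) gives
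$$\psi_3^\pm(K)=\mp i\int_0^Ke^{\mp iC(K-t)}f^\pm\,dt,\qquad f^\pm=s(c\psi^\pm_e-\epsilon\psi^\pm_2).$$
In $u_3$, the half-sum of $f^\pm$ multiplies $\sin C(K-t)$ and has modulus at most $s$. The half-difference multiplies $\cos C(K-t)$ and has modulus at most $s(\gamma t^3+\epsilon^2t)$. Hence
$$|u_3(K)|\le s\left(\frac{1-\cos CK}C+\frac{\gamma K^4}4+\frac{\epsilon^2K^2}2\right). \tag{31}$$

The $(e,3)$ part of $\psi^\pm-\chi^\pm$ evolves with a Hermitian Hamiltonian and the source $\pm\epsilon(c,-s)\psi_2^\pm$. Its norm is therefore at most $\epsilon^2t^2/2$. Inserting this in the equation for the third component gives
$$|\psi_3^\pm-\chi_3^\pm|\le s\epsilon^2\left(\frac{K^2}2+\frac{K^3}6\right)\le1.03\,s\epsilon^2K^2 .$$
With Eq. (29), it follows that
$$|\psi_3^+|^2-|\psi_3^-|^2\ge P_+-P_--4.12\,s^2\epsilon^2K^3. \tag{32}$$

Finally, expanding Eq. (5) gives, for any $\delta$,
$$\mathcal A\ge s_{23}^2\left(|\psi_3^+|^2-|\psi_3^-|^2\right)-4s_{23}c_{23}\left(|u_3||w_2|+|u_2||w_3|\right)-4c_{23}^2|u_2||w_2|.$$
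Substitution of Eqs. (7) and (29)–(32) yields Eq. (27).

### B. Elimination of the profile

Put $\xi=(x-y)/L$, $v=11r\le1.298$ and $m(\xi)=v(\xi-\xi^3/3)$. We first show that in both cases
$$J\ge\int_0^1(1-\xi)\,m(\xi)\sin K\xi\,d\xi . \tag{33}$$

In case (a), $v\xi\le\phi(x)-\phi(y)\le2\pi/3$. Therefore
$$\sin[\phi(x)-\phi(y)]\ge\min\left(\sin v\xi,\ \sqrt3/2\right)\ge m(\xi),$$
because $v^2\le2$ and $2v/3\le\sqrt3/2$. This gives Eq. (33).

In case (b), the sine is at least $m_b(\xi)=\min[\sin(\pi\xi/2),\sin\pi\xi]$. The difference $m_b-m$ is nonnegative on $[0,2/3]$ and decreasing on $[2/3,1]$, so it changes sign once, at some $\xi_0<1$. Since $\sin(K\xi)/\xi$ is decreasing and nonnegative,
$$\int_0^1(1-\xi)(m_b-m)\sin K\xi\,d\xi\ \ge\ \frac{\sin K\xi_0}{\xi_0}\int_0^1\xi(1-\xi)(m_b-m)\,d\xi .$$
The last integral equals
$$\frac9{\pi^3}-\frac{\sqrt3}{2\pi^2}-\frac1{3\pi}-\frac{13v}{180}\ >\ 0.0964-0.0938\ >\ 0,$$
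so Eq. (33) holds again.

Now let $z=K^2\le\pi^2$. The sine is bounded below by its Taylor polynomial of degree seven, and
$$\int_0^1(1-\xi)\left(\xi-\frac{\xi^3}3\right)\xi^n\,d\xi=\frac1{(n+2)(n+3)}-\frac1{3(n+4)(n+5)}.$$
Using $z^3\le\pi^2z^2$, we find from Eq. (33) that
$$J\ge vK\left(0.0722-0.00457z+0.000101z^2\right).$$
We also have $c^2C\ge0.929$ and $\cos^2(SK/2)\ge1-0.0235z$. Multiplying these bounds gives
$$c^2C\cos^2(SK/2)\,J\ge\frac{vK}{11}\left(0.736-0.064z+0.00188z^2\right). \tag{34}$$

The function $(1-\cos C\sqrt z)/(Cz)$ is convex on $[0,\pi^2]$. It is at most $0.5$ at the left end and at most $0.213$ at the right end, so it lies below $0.5-0.029z$. With Eq. (26) this gives
$$r\,\frac{1-\cos CK}{CK}+R\le rK\,(0.540-0.0268z). \tag{35}$$
Subtracting Eq. (35) from Eq. (34) gives Eq. (28). The quadratic in $z$ is positive because $0.0372^2<4(0.196)(0.00188)$.

## VI. EVENT RATES AND BASELINES

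Unpolarized $\mu^+$ and $\mu^-$ beams give the same $\nu_e$ and $\bar\nu_e$ spectra. Let $N$ and $\bar N$ be the expected numbers of primary wrong-sign muons per stored $\mu^+$ and $\mu^-$. We reweight the antineutrino events for their different cross section and efficiency. Then
$$N-\bar N=\sigma\int W(E)\,\mathcal A(E)\,dE,\qquad W\ge0 .$$
If $W$ is restricted to true neutrino energies
$$E\ge E_1=\frac{|\delta m^2|L}{2\pi}\simeq2.0\ {\rm GeV}\times\frac L{1000\ {\rm km}},$$
Eq. (28) shows that $N-\bar N$ has the sign of $\delta m^2$, for any stored muon energy above $E_1$. This has the following consequences.

(i) Consider all profiles with
$$1.3\le Y_e\rho\le2.0\ {\rm g/cm^3},\qquad\langle Y_e\rho\rangle\le1.7\ {\rm g/cm^3}. \tag{36}$$
No symmetry or smoothness is assumed. Case (a) applies from 2600 to 3150 km, and case (b) from 3150 to 4000 km. The test is thus valid over this whole range, which contains the 2800 km baseline preferred in Ref. [3]. For the best-fit value of $r$, the range extends down to 2100 km.

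(ii) The same conclusions hold for $\nu_\mu\to\nu_e$, and hence for conventional beams. That probability is obtained by reversing the profile and the sign of $\delta$ [8], and our hypotheses are invariant under both operations.

(iii) Much shorter baselines suffice if $\nu_\mu$ and $\nu_\tau$ appearance are summed. The asymmetry of the sum is $|\psi_3^+|^2-|\psi_3^-|^2+4\,{\rm Re}(u_2^*w_2)$, which does not depend on $\delta$ or $\theta_{23}$. By Eqs. (7), (29), (30) and (32), it is at least
$$4s^2K^2\left[c^2C\cos^2(SK/2)\,J-0.0008K\right].$$
The derivation of Eq. (34) in case (a) holds for any $v\le1.298$, and $v=0.04$ already makes this bracket positive. For the profiles of Eq. (36), the summed test is therefore valid from 100 to 4000 km.

Table I applies these results to three baselines of Ref. [3].

**TABLE I.** Results that apply at each baseline. Mean densities, in g/cm³, are from Ref. [3]. The last column assumes Eq. (36) and $E\ge E_1$.

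| $L$ (km) | $\langle Y_e\rho\rangle$ | $\Phi$ | $E_1$ (GeV) | Leading oscillation | Three flavors, all $\delta$ |
|---|---|---|---|---|---|
| 732 | 1.67 | 0.47 | 1.5 | sign for $E>E_1/2$; sum rule | $\nu_\mu+\nu_\tau$ |
| 2900 | 1.67 | 1.86 | 5.8 | sign for $E>E_1/2$; sum rule | $\nu_\mu$; $\nu_\mu+\nu_\tau$ |
| 7332 | 2.09 | 5.90 | 14.7 | sum rule | not covered |

## VII. CONCLUSIONS

Determining the sign of $\delta m^2$ from matter effects does not require a model for the shape of the density profile. For the leading oscillation, the appearance asymmetry has the sign of $\delta m^2$ for every profile when $\Phi<\pi$, $K<2\pi$ and $\theta_{13}<\pi/8$, and each of these limits is sharp. Up to $\Phi=8.2$, the sum rule of Eq. (22) fixes both the sign and the size of the energy-integrated asymmetry.

With three flavors, the comparison proposed in Ref. [3] has no sign ambiguity above the first oscillation maximum for baselines of 2600–4000 km. This holds simultaneously for every CP phase, all parameters in the present $3\sigma$ ranges, and every profile obeying Eq. (36).

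The three-flavor conditions are sufficient but are not claimed to be optimal. In particular, they do not cover the muon channel alone at 1300 km. The sum rule extends to low energies where the solar scale matters, so it would need corrections before being applied to data. The statistical significance of the test depends on exposure, backgrounds and energy resolution, which we have not modeled.
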